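\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide,parskip,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Symplectic cohomology of compound Du Val\\ singularities from the Milnor fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Lekili used homological mirror symmetry to find the symplectic cohomology of the Milnor fibres of six families of compound Du Val singularities. We obtain these groups directly, by rotating the base of the Milnor fibration. The argument needs only Hamiltonian Floer cohomology and an inequality for Fourier series. It gives one formula for all six families, including Laufer's, for which the original calculation was conditional.
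\end{abstract}

\section{Introduction}

\subsection{Milnor fibres}

Let \(f\in\C[x_1,\ldots,x_{n+1}]\), \(n\geq 2\), have an isolated critical point at the origin. Suppose that \(f\) is {\em weighted homogeneous}: there are rational numbers \(q_i\in(0,1)\) such that
\[f(R_\theta x)=e^{2\pi i\theta}f(x),\qquad R_\theta x:=(e^{2\pi iq_1\theta}x_1,\ldots,e^{2\pi iq_{n+1}\theta}x_{n+1}),\qquad\theta\in\R.\]
The {\em Milnor fibre} \(V=f^{-1}(1)\) is homotopy equivalent to a wedge of
\begin{equation}\label{eq:mu}\mu=\prod_i(1/q_i-1)\end{equation}
spheres of dimension \(n\) \cite{Milnor,MO}. Its {\em monodromy} is the map \(g=R_1\), whose order we call \(h\). The Milnor fibre is also a simply-connected Liouville manifold with \(c_1=0\), so it has a \(\Z\)-graded symplectic cohomology \(\SH^*(V)\). All cohomology groups will have complex coefficients, and the unit has degree zero.

\subsection{Compound Du Val singularities}

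A 3-fold singularity is {\em compound Du Val (cDV)} if its general hyperplane section is an ADE surface singularity. Evans and Lekili \cite{EL} conjectured that symplectic cohomology detects small resolutions of isolated cDV singularities: one with \(\ell\) exceptional curves should exist exactly when \(\dim\SH^d(V)=\ell\) for all \(d<0\). Their evidence was the following calculation, which we reprove.

\begin{thm}[{cf.\ \cite[Theorem 1.8]{EL}}]\label{thm:table}
Let \(k\geq 1\), and let \(\ell\geq 1\) in Case 1 and \(\ell\geq 2\) in Case 2. For each polynomial below, \(\SH^d(V)\) is zero for \(d=2\) and for \(d\geq 4\), and has the stated rank in each remaining degree.
\begin{center}
\begin{tabular}{llccc}
\toprule
& \(f\) & Type & \(d=3\) & \(d\leq 1\)\\
\midrule
1.& \(x_1^2+x_2^2+x_3^{\ell+1}+x_4^{k(\ell+1)}\) & \(cA_\ell\) & \(\ell(k(\ell+1)-1)\) & \(\ell\)\\
2.& \(x_1^2+x_2^2+x_3x_4(x_3^{\ell-1}+x_4^{k(\ell-1)})\) & \(cA_\ell\) & \(\ell(k(\ell-1)+1)\) & \(\ell\)\\
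3.& \(x_1^2+x_2^3+x_3^3+x_4^{6k}\) & \(cD_4\) & \(24k-4\) & \(4\)\\
4.& \(x_1^3+x_1x_2^{2k+1}+x_2x_3^2+x_4^2\) & \(cD_4\) & \(6k+5\) & \(1\)\\
5.& \(x_1^2+x_2^3+x_3^4+x_4^{12k}\) & \(cE_6\) & \(72k-6\) & \(6\)\\
6.& \(x_1^2+x_2^3+x_3^5+x_4^{30k}\) & \(cE_8\) & \(240k-8\) & \(8\)\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

\begin{rmk}
The statement differs from that of \cite{EL} in two places. First, Case 4 was conditional there on a mirror symmetry conjecture. Second, the rank of \(\SH^3\) in Case 2 is printed there as \((k\ell+1)(\ell-1)\), which is too small by one. For example, when \(k=1\) and \(\ell=2\), Cases 1 and 2 are related by a linear change of variables, so both must give \(4\).
\end{rmk}

\begin{rmk}
The proof in \cite{EL} identifies \(\SH^*(V)\) with the Hochschild cohomology of a category of matrix factorisations. This takes the closed--open isomorphism \cite{Ganatra}, Koszul duality and Calabi--Yau completions \cite{LU1,LU2}, mirror symmetry for Fukaya--Seidel categories \cite{FU,HS} and a formality argument. The formula of \cite{BFK} is then evaluated family by family. Mirror symmetry also underlies the later calculations in \cite{APZ,LU3}. We use none of these results. On the other hand, we do not compute the Gerstenhaber bracket, with which Evans and Lekili go on to distinguish contact structures on the links.
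\end{rmk}

\subsection{A formula in terms of the monodromy}

The fixed locus of \(g^m\) in \(\C^{n+1}\) is spanned by the coordinates with \(mq_i\in\Z\). Let \(N_m\) be its dimension and \(f_m\) the restriction of \(f\) to it. Along the fixed locus, \(df\) is \(g^m\)-invariant and so kills the other coordinate directions. Hence \(f_m\) again has an isolated critical point. Write \(\br{x}=\fl{x}+\lceil x\rceil\) and define
\[\kappa_m=\dim\widetilde{H}^{N_m-1}\big(f_m^{-1}(1)\big)^g,\qquad \delta_m=2m+n-1-\sum_i\br{mq_i}.\]
The superscript denotes \(g\)-invariants. As usual \(\widetilde{H}^{-1}(\emptyset)=\C\), so \(\kappa_m=1\) when \(N_m=0\).

\begin{thm}\label{thm:formula}
Suppose that \(\sum q_i>1\), and that \(\delta_m\) is non-increasing as \(m\) runs through the positive integers with \(\kappa_m\neq 0\). Then
\[\sum_d\dim\SH^d(V)\,y^d=\mu y^n+(1+y)\sum_{m\geq 1}\kappa_my^{\delta_m}.\]
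\end{thm}

\begin{exm}
For \(x_1^2+\cdots+x_4^2\) we have \(\mu=\kappa_m=1\) and \(\delta_m=2-2m\). Thus \(\SH^*(T^*S^3)\) has rank one in degrees \(3,1,0,-1,\ldots\), in agreement with the homology of the free loop space of \(S^3\).
\end{exm}

Here is the idea of the proof. On the total space of the Milnor fibration, take a Hamiltonian which has a large slope \(T\) along the fibres and turns the base \(a\) times. When \(a=T\) its flow is linear and there is just one orbit. When \(a\) is near zero its Floer cohomology differs from that of \(V\) only by \(H^n(V)\). In between, Floer cohomology changes only when \(a\) passes an integer \(m\), and the change is measured by the topology of \(f_m\). We carry this out in Section \ref{sct:floer}, and evaluate \(\kappa_m\) and \(\delta_m\) in Section \ref{sct:examples}.

\begin{rmk}
Hamiltonians with separate slopes in the base and the fibre, and exact sequences for crossing a full turn, were used for Lefschetz fibrations by McLean \cite{McLean} and Seidel \cite[Section 5]{SeidelII}. The third term in their sequences involves Floer cohomology of the monodromy. Our map goes in the opposite direction and has a topological cone. It was suggested by the monodromy class of Bae, Cho, Choa and Jeong \cite{BCCJ}, although that class does not enter the proof.
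\end{rmk}

\begin{rmk}
The other direct approach to such Milnor fibres is the Morse--Bott spectral sequence of the periodic Reeb flow \cite{KvK,Uebele}, where the difficulty is to find the differentials. Gathercole and Simeonov \cite{GS} combine it with a periodicity theorem to treat several families, including the \(A_\ell\) surfaces. One of their examples shows that Theorem \ref{thm:formula} needs a hypothesis on \(\delta_m\). The polynomials \(x_1^2x_3+x_2^2x_4+x_3^{2j+1}+x_4^{2j+1}\) have \(\kappa_1=\kappa_2=1\), \(\delta_1=0\) and \(\delta_2=2\), but \(\SH^2=0\).
\end{rmk}

\section{Symplectic cohomology for weighted homogeneous polynomials}\label{sct:floer}

\subsection{Floer cohomology}

Our Hamiltonian vector field is \(J\nabla H\), and Floer's equation for a cylinder \(u(s,t)\), \(t\in S^1=\R/\Z\), is
\[\partial_su+J\partial_tu+\nabla H=0.\]
A {\em solution} will always have finite energy; 1-periodic orbits count as solutions. The differential has its input at \(s=+\infty\) and increases the action \(\int H\,dt-\int u^*\lambda\). For the Hamiltonian \(a\pi|z|^2\) on \(\C\), with \(a\notin\Z\), the origin has degree \(-2\fl{a}\). We write \(\HF^*(V;T)\) for the Floer cohomology of a Hamiltonian of slope \(T\), so that \(\SH^*(V)=\varinjlim\HF^*(V;T)\); see \cite{SeidelBiased}.

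Besides the usual compactness, transversality and gluing theory, we use Floer's comparison with Morse theory (\cite{FloerWitten}; see also \cite[Section 7]{SZ} and \cite[Section 7]{HoferSalamon}). It says that if \(H\) and \(J\) are independent of \(t\), and \(H\) is \(C^2\)-small, then solutions of small energy are independent of \(t\). So are the elements of the kernels and cokernels of their linearised operators.

\subsection{The Milnor tube}

The flow \(R_\theta\) is generated by \(r=\pi\sum q_i|x_i|^2\) and preserves \(X=f^{-1}(0)\). The standard Liouville form \(\lambda\) takes the value \(r\) on its generator. Hence \(X\setminus 0\) is the symplectisation of the link, with radial coordinate \(r\) and Reeb flow \(R_\theta\).

We use a cutoff, as in \cite[Section 4]{SeidelGraded}, to make the Milnor fibration trivial at infinity. Let \(D\subset\C\) be the closed unit disc, and let \(\psi(r)\) equal \(1\) for \(r\leq 1/2\) and \(0\) for \(r\geq 1\). For small \(\eta>0\), put
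\[W=\{(x,z)\in\C^{n+1}\times D\ :\ f(x)=\eta\psi(r)z\},\qquad \partial W=W\cap\{|z|=1\}.\]
This is the graph of \(f/\eta\) where \(r\leq 1/2\). It equals \(X\times D\) where \(r\geq 1\), and is \(C^\infty\)-close to \(X\times D\) in between. So \(W\) is an exact symplectic manifold, and \(z\colon W\to D\) has a single critical point \(o=(0,0)\), away from which its fibres are symplectic. Deforming \(\psi\) to \(1\) on \(\{r\leq 1\}\) identifies each smooth fibre with \(V\) as a Liouville manifold. Moreover \(W\) deformation retracts onto \(\{r\leq 1/2,\ |f|\leq\eta\}\), which contracts to \(o\) by weighted scaling.

The flow extends to \(W\) by \(R_\theta(x,z)=(R_\theta x,e^{2\pi i\theta}z)\), with Hamiltonian
\[\Phi=r+\pi|z|^2.\]
The fixed locus \(W_m\subset W\) of \(g^m\) is obtained from \(f_m\) by the same construction, so it too is contractible. If \(N_m=0\) then \(W_m=\{o\}\). If \(N_m\geq 1\) then \(\partial W_m\) is the mapping torus of \(g\) on \(f_m^{-1}(1)\), and the Wang sequence gives
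\begin{equation}\label{eq:wang}
\sum_d\dim H^d(W_m,\partial W_m)\,y^d=y^2+\kappa_m(1+y)y^{N_m}.
\end{equation}
Let \(\tau_m\in H^2(W_m,\partial W_m)\) be the pullback of the generator of \(H^2(D,\partial D)\). If \(N_m\geq 1\) then \(\tau_m\neq 0\), since it corresponds to the angular class in \(H^1\) of the mapping torus.

Choose an \(R_\theta\)-invariant compatible almost complex structure on the fibres of \(z\). We take it to be standard for \(r\leq 1/2\), and pulled back from one of contact type on \(X\) for \(r\geq 1\). On the symplectic orthogonal complement of the fibres, use the pullback of \(i\). The resulting \(J\) is compatible, invariant and standard near \(o\), and it makes \(z\) holomorphic. Since \(dz\) is complex linear,
\[dz\circ(dz)^*=c\cdot\mathrm{id}\]
for a function \(c\geq 0\) on \(W\). It vanishes only at \(o\), and equals \(1\) for \(r\geq 1\).

\subsection{Rotating the base}

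Fix a positive multiple \(M\) of \(h\) and put \(T=M+\frac12\). The map \(R_T=R_{1/2}\) fixes only the origin, so \(T\) is not a Reeb period. Let \(\rho(r)\) be a smooth function with \(\rho=0\) for \(r\leq 2\), \(\rho''>0\) for \(2<r<3\), and \(\rho'=1\) for \(r\geq 3\). Consider the Hamiltonians
\[H_{a,\epsilon}=a\Phi+(T-a)\rho+\epsilon\pi|z|^2\]
on \(W\). For any \(b\in\C\) we have
\begin{equation}\label{eq:project}
dz(\nabla\Phi)=2\pi z,\qquad dz(\nabla\rho)=0,\qquad dz\big(\nabla\pi|z-b|^2\big)=2\pi c\,(z-b).
\end{equation}

On \(\{r\geq 3\}\), each Hamiltonian \(H\) that we use is \(Tr\) plus a function of \((t,z)\). There are no orbits in this region, and the maximum principle in \(X\) keeps solutions inside \(\{r\leq 3\}\). Exactness bounds their energy and excludes bubbles, so they form a compact set in \(C^\infty_{\mathrm{loc}}\). Call \(H\) {\em confined} if no solution \(u\colon\R\times S^1\to W\) meets \(\partial W\). By compactness, this property survives small perturbations of \((H,J)\), including the \(s\)-dependent ones which define continuation maps. So a confined Hamiltonian has a Floer cohomology \(\HF^*(H)\), defined by perturbing slightly and counting solutions in \(W\), and this is constant along paths of confined Hamiltonians. (This is Floer's construction for an isolated invariant set \cite{FloerSpheres}.) It is \(\Z\)-graded because \(W\) is contractible.

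All our control over solutions comes from the next lemma, a version of the cone condition from the theory of invariant manifolds. For a loop \(w=\sum w_je^{2\pi ijt}\) in \(\C\) and an integer \(m\), put
\[Q_m(w)=\sum_{j\leq m}|w_j|^2-\sum_{j>m}|w_j|^2.\]

\begin{lem}\label{lma:fourier}
Suppose that \(w\colon\R\times S^1\to\C\) and \(\alpha\colon\R\times S^1\to[m,m+1]\) satisfy
\begin{equation}\label{eq:linear}\partial_sw+i\partial_tw+2\pi\alpha w=0.\end{equation}
Then
\[\frac{d}{ds}Q_m(w)\leq-2\pi\int_0^1\dist(\alpha,\Z)\,|w|^2\,dt.\]
\end{lem}
\begin{proof}
Write \(w=w'+w''\), where \(w'\) consists of the modes \(j\leq m\). The operator \(A=i\partial_t+2\pi\alpha\) is symmetric for the real \(L^2\) inner product, so
\[\frac{d}{ds}Q_m(w)=-2(Aw,w'-w'')=-2(Aw',w')+2(Aw'',w'').\]
Since \(i\partial_t\) multiplies the \(j\)th mode by \(-2\pi j\), this is at most
\[-4\pi\int_0^1\big((\alpha-m)|w'|^2+(m+1-\alpha)|w''|^2\big)\,dt.\]
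Now use \(|w|^2\leq 2|w'|^2+2|w''|^2\).
\end{proof}

From now on \(\epsilon>0\) is small; in particular \(\epsilon c<1/2\).

\begin{lem}\label{lma:between}
For each integer \(m\), every Hamiltonian on the line segment from \(H_{m,\epsilon}\) to \(H_{m+1,-\epsilon}\) is confined.
\end{lem}
\begin{proof}
Let \(u\) be a solution. By \eqref{eq:project}, \(w=z\circ u\) satisfies \eqref{eq:linear}, where \(\alpha\) is a convex combination of \(m+\epsilon c(u)\) and \(m+1-\epsilon c(u)\). This can be an integer only where \(u=o\), and there \(w=0\). Lemma \ref{lma:fourier} therefore shows that \(w=0\) whenever \(Q_m(w)\) is constant in \(s\). In particular this holds for orbits. For a general solution, \(Q_m(w)\) is monotone and tends to zero at both ends, so again \(w=0\).
\end{proof}

\begin{definition}
For \(0\leq m\leq M\), let
\(G_m^d=\HF^{d-2m}(H_{m,\epsilon})\cong\HF^{d-2m}(H_{m+1,-\epsilon})\), and put
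\begin{equation}\label{eq:e}e_m=2m-2\sum_i\fl{mq_i}=\delta_m+2-N_m.\end{equation}
\end{definition}

When \(m=M\), the midpoint of the segment is \(T\Phi\). Its only orbit is \(o\), which has degree \(-2\sum\fl{Tq_i}=-2\sum Mq_i\). Hence
\begin{equation}\label{eq:start}G_M^*\mbox{ is a copy of }\C\mbox{ in degree }e_M.\end{equation}

\subsection{Calculating symplectic cohomology}

The following theorem, proved in Section \ref{sct:centre}, lets us descend from \(G_M\) to \(V\).

\begin{thm}\label{thm:cross}
For \(1\leq m\leq M\) there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^{d-e_m}(W_m)\to G_m^d\oplus H^{d-e_m+2}(W_m,\partial W_m)\to G_{m-1}^d\to\cdots
\end{equation}
in which the image of \(1\in H^0(W_m)\) has second component \(\pm\tau_m\). There is also a long exact sequence
\begin{equation}\label{eq:les0}
\cdots\to H^d(W)\to G_0^d\oplus H^d(V)\to\HF^d(V;T)\to\cdots
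\end{equation}
in which the image of \(1\in H^0(W)\) has second component \(\pm 1\).
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let \(P_m\) be the Poincar\'e polynomial of \(G_m^*\). We show by downward induction that
\begin{equation}\label{eq:induction}P_m=y^{e_M}+(1+y)\sum_{m<j\leq M}\kappa_jy^{\delta_j}.\end{equation}
The case \(m=M\) is \eqref{eq:start}. Assume \eqref{eq:induction} for some \(m\geq 1\), and recall that \(H^*(W_m)=\C\).

If \(N_m\geq 1\) then \(\tau_m\neq 0\), so the first map in \eqref{eq:les} is injective. Equations \eqref{eq:wang} and \eqref{eq:e} give \(P_{m-1}=P_m+\kappa_m(1+y)y^{\delta_m}\).

If \(N_m=0\) then \(m<M\), \(\kappa_m=1\) and \(e_m=\delta_m+2\). By the hypothesis on \(\delta\), all terms of the sum in \eqref{eq:induction} have degree at most \(\delta_m+1\). Also
\[e_M=2M\Big(1-\sum q_i\Big)<2m\Big(1-\sum q_i\Big)\leq e_m.\]
So \(G_m^{e_m}=0\), and the first map in \eqref{eq:les} vanishes. As \(W_m\) is a point, we get
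\[P_{m-1}=P_m+y^{e_m-2}+y^{e_m-1}=P_m+(1+y)y^{\delta_m}.\]
This completes the induction.

The first map in \eqref{eq:les0} is injective, so \(\HF^*(V;T)\) has Poincar\'e polynomial \(P_0+\mu y^n\). It remains to let \(M\to\infty\). The Reeb flow has period \(h\), and \(R_\theta\) acts on the volume form \(dx_1\cdots dx_{n+1}/df\) with weight \(\sum q_i-1\). Increasing the period of a family of Reeb orbits by \(h\) therefore lowers its degree by \(2h(\sum q_i-1)>0\). Thus only finitely many families contribute to each degree, and \(\HF^d(V;T)=\SH^d(V)\) once \(M\) is large compared with \(|d|\). Since \(e_M\to-\infty\), the formula follows.
\end{proof}

\subsection{Moving the centre of rotation}\label{sct:centre}

The Hamiltonians \(H_{m,\epsilon}\) and \(H_{m,-\epsilon}\) turn the base \(m\) times and then slightly forwards or backwards. We move the centre of this last small rotation away from the critical value. Apart from the orbits near \(o\), both Floer complexes then live in the same smooth fibre.

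\begin{proof}[Proof of Theorem \ref{thm:cross}]
Let \(0\leq m\leq M\). The substitution \(u(s,t)=R_{mt}v(s,t)\) removes the term \(m\Phi\) from \(H_{m,\pm\epsilon}\), and turns periodicity into the condition
\begin{equation}\label{eq:twisted}v(s,t)=g^mv(s,t+1).\end{equation}
Since \(g\) preserves \(z\), we can consider Floer's equation on such maps for the Hamiltonians
\[K^\pm=(T-m)\rho\pm\epsilon\pi|z-b|^2.\]
Having fixed \(\epsilon\), take \(b>0\) small. In the original frame these are small perturbations of \(H_{m,\pm\epsilon}\), so they compute \(\HF^*(H_{m,\pm\epsilon})\). We identify \(V\) with the fibre \(\{z=b\}\), to which both Hamiltonian vector fields are tangent.

{\em Step 1: comparison with the fibre.} For a solution \(v\), the function \(w=z\circ v-b\) is 1-periodic in \(t\) and satisfies \eqref{eq:linear} with \(\alpha=\pm\epsilon c(v)\). Put \(Q=Q_0(w)\) for \(K^+\) and \(Q=Q_{-1}(w)\) for \(K^-\). By Lemma \ref{lma:fourier}, \(dQ/ds<0\) unless \(v(s,\cdot)\) lies in \(V\), where \(Q=0\), or is constant at \(o\), where \(Q=\pm b^2\). In particular every orbit other than \(o\) lies in \(V\).

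Choose a small regular perturbation of \(((T-m)\rho,J)\) on \(V\), for the periodicity \eqref{eq:twisted}, and let \(C_V\) be its Floer complex. Extend the perturbation to \(W\), keeping \(z\) holomorphic and the Hamiltonian vector fields tangent to \(V\). Perturb also near \(o\), to make the orbits there nondegenerate. By compactness, we still have \(dQ/ds<0\) whenever \(Q\) is outside a small neighbourhood of \(\{0,\pm b^2\}\). This has two consequences.
\begin{itemize}
\item[(i)] For \(K^+\), no solution has its input near \(o\) and its output near \(V\). For \(K^-\), none has its input near \(V\) and its output near \(o\).
\item[(ii)] A solution with both ends near \(V\) stays near \(V\). Indeed, as the perturbation tends to zero, any limit of translates of such solutions has \(Q\equiv 0\), and so lies in \(V\).
\end{itemize}

We claim that the solutions in (ii) lie in \(V\). Near \(V\) the function \(c\) is bounded away from zero, and the perturbation changes \eqref{eq:linear} by at most a small multiple of \(|w|\). So
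\[(\partial_s+i\partial_t\pm\pi)w=Bw,\qquad B=\pm\pi(1-2\epsilon c)+(\mbox{small}),\qquad\sup|B|<\pi.\]
The spectrum of \(i\partial_t\pm\pi\) is \(\pi+2\pi\Z\). Hence this operator on \(L^2(S^1)\), and the operator \(\partial_s+i\partial_t\pm\pi\) on \(L^2(\R\times S^1)\), have inverses of norm \(1/\pi\). Both remain invertible after subtracting a term of norm less than \(\pi\). On the circle, this shows that the orbits near \(V\) lie in \(V\) and are nondegenerate in \(W\). For a solution joining two of them, \(w\) therefore decays exponentially, and invertibility on the cylinder gives \(w=0\).

The same bound shows that the normal part of the linearised operator is invertible. It is joined through invertible operators to the constant complex linear operator \(\partial_s+i\partial_t\pm\pi\). So the solutions in \(V\) are regular in \(W\), and count there with the same signs. The normal direction adds \(-2\fl{\pm 1/2}\) to the degree of an orbit, that is, \(0\) for \(K^+\) and \(2\) for \(K^-\).

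A much smaller generic perturbation makes the other solutions regular without changing these counts. Let \(C^\pm\) be the resulting Floer complexes. By (i), the orbits in \(V\) span a quotient complex of \(C^+\) and a subcomplex of \(C^-\). We obtain chain maps
\begin{equation}\label{eq:maps}C^+\twoheadrightarrow C_V\hookrightarrow C^-[2].\end{equation}
Here \(C_V\) takes its grading from \(C^+\). If \(m=0\), it computes \(\HF^*(V;T)\) with the usual grading.

{\em Step 2: the action filtration.} Before perturbation, the constant orbits of \(K^\pm\) are \(o\) and the points of \(V\cap W_m\cap\{r\leq 2\}\). They have action \(\pm\epsilon\pi b^2\) and \(0\) respectively. The other orbits lie on finitely many levels \(2<r<3\) in \(V\). They have action \((T-m)(\rho-r\rho')\), which is negative and independent of \(b\). So, for small \(b\), the generators coming from constant orbits span subcomplexes \(C_0^\pm\subset C^\pm\) and \(C_{V,0}\subset C_V\).

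The maps \eqref{eq:maps} respect these subcomplexes. They are bijective on the remaining generators, so they induce isomorphisms of the quotients. Equivalently, the Mayer--Vietoris sequences
\begin{equation}\label{eq:mv}
\begin{gathered}
0\to C_0^+\to C^+\oplus C_0^-[2]\to C^-[2]\to 0,\\
0\to C_0^+\to C^+\oplus C_{V,0}\to C_V\to 0
\end{gathered}
\end{equation}
are exact.

{\em Step 3: the constant orbits.} The solutions counted in \(C_0^\pm\) have small energy. They therefore stay near \(\{r\leq 2\}\), where \(K^\pm\) is \(C^2\)-small. In that region, we choose the initial perturbations of Step 1 to be independent of \(t\), \(g^m\)-invariant, and Morse--Smale on \(W_m\). (This does not obstruct regularity of \(C_V\): any other solution has a nonconstant end, near which we may perturb freely.) Our solutions are \(h\)-periodic in \(t\), so Floer's comparison theorem shows that they are independent of \(t\). By \eqref{eq:twisted} they are exactly the gradient lines in \(W_m\), and they are regular.

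Thus \(C_0^\pm\) is the Morse complex of the perturbed \(K^\pm\) on \(W_m\), and \(C_{V,0}\) is that of its restriction to \(V\cap W_m\). No local coefficients arise, since \(W_m\) is contractible. The difference between the degree and the Morse index is constant along \(W_m\), and does not depend on the small Hamiltonian. Evaluating it at \(o\) for a small positive multiple of \(\Phi\), we find that it is \(-2\sum\fl{mq_i}=e_m-2m\).

Both gradients point outwards for large \(r\). Along \(\partial W_m\), \eqref{eq:project} shows that \(\nabla K^+\) points outwards and \(\nabla K^-\) inwards. In the directions normal to \(V\cap W_m\), the function \(K^+\) has a minimum and \(K^-\) has a maximum. On these subcomplexes, \eqref{eq:maps} therefore induces the restriction and Gysin maps
\[H^*(W_m)\to H^*(V\cap W_m)\to H^{*+2}(W_m,\partial W_m),\]
up to an overall sign. The composite takes \(1\) to the class dual to a fibre of \(z\), which is \(\tau_m\). After shifting degrees by \(2m\), the first sequence in \eqref{eq:mv} gives \eqref{eq:les}. The second, with \(m=0\), gives \eqref{eq:les0}.
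\end{proof}

\section{The six families}\label{sct:examples}

Now let \(n=3\). Form a list by writing down \(\kappa_m\) copies of \(-\delta_m/2\), for \(m=1,2,3,\ldots\) in turn.

\begin{proof}[Proof of Theorem \ref{thm:table}]
Let \(\ell\) be the entry in the last column of the table. We check below that \(\sum q_i>1\), that \(\mu\) is the entry in the column \(d=3\), and that the list is \(0,1,2,\ldots\) with each term repeated \(\ell\) times. Theorem \ref{thm:formula} then applies and gives the series \(\mu y^3+\ell(y+1+y^{-1}+\cdots)\).
\end{proof}

We use two classical facts to find \(\kappa_m\). First, \(\kappa_m=0\) if \(N_m=1\), and \(\kappa_m+1\) is the number of branches of the curve \(f_m=0\) if \(N_m=2\); both follow from \eqref{eq:wang}. Second, the monodromy of a sum of polynomials in separate variables is the tensor product of their monodromies \cite{ST}. The eigenvalues for \(x^a\) are the nontrivial \(a\)th roots of unity, each occurring once. In particular, adding \(x_1^2+x_2^2\) to \(f_m\) does not affect \(\kappa_m\).

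Note also that \(\br{x}=2x\) for \(x\in\frac12\Z\). So
\begin{equation}\label{eq:half}-\delta_m/2=m\Big(\sum q_i-1\Big)-1\qquad\mbox{if every }mq_i\in\tfrac12\Z.\end{equation}

\subsection{Brieskorn--Pham polynomials}

In Cases 1, 3, 5 and 6 we have \(f=F(x_1,x_2,x_3)+x_4^{k\gamma}\), where \(F\) is an ADE polynomial with Milnor number \(\ell\) and Coxeter number \(\gamma\). Here \(q_1+q_2+q_3=1+1/\gamma\), and \(\mu=\ell(k\gamma-1)\).

For \(0<\nu<\gamma\), the map \(g^\nu\) fixes at most two variables, so \(\kappa_\nu\) can be read off at once. The table shows each such \(\nu\) with multiplicity \(\kappa_\nu\). These are the \(\ell\) exponents of the root system, and substituting them into the last column gives \(\delta_\nu=0\) every time.
\begin{center}
\begin{tabular}{lcll}
\toprule
\(F\) & \(\gamma\) & \(\nu\) & \(\delta_\nu\)\\
\midrule
\(x_1^2+x_2^2+x_3^{\ell+1}\) & \(\ell+1\) & \(1,2,\ldots,\ell\) & \(1-\br{\nu/(\ell+1)}\)\\
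\(x_1^2+x_2^3+x_3^3\) & \(6\) & \(1,3,3,5\) & \(\nu+1-2\br{\nu/3}\)\\
\(x_1^2+x_2^3+x_3^4\) & \(12\) & \(1,4,5,7,8,11\) & \(\nu+1-\br{\nu/3}-\br{\nu/4}\)\\
\(x_1^2+x_2^3+x_3^5\) & \(30\) & \(1,7,11,13,17,19,23,29\) & \(\nu+1-\br{\nu/3}-\br{\nu/5}\)\\
\bottomrule
\end{tabular}
\end{center}
There are three possibilities for a general \(m\). Throughout, \(p\geq 0\).
\begin{itemize}
\item Suppose \(m=(pk+j)\gamma+\nu\) with \(0\leq j<k\) and \(0<\nu<\gamma\). Then \(\kappa_m=\kappa_\nu\) and \(\br{mq_4}=2p+1\). Adding \(\gamma\) to \(m\) adds \(2\gamma+2\) to \(\sum_{i\leq 3}\br{mq_i}\), so \(\delta_m=\delta_\nu-2(pk+j)-2p\). As \(\nu\) varies we get \(\ell\) copies of \(p(k+1)+j\).
\item Suppose \(m\) is divisible by \(\gamma\) but not by \(k\gamma\). Then \(f_m=F\). The \(\ell\) monodromy eigenvalues of \(F\) are nontrivial \(\gamma\)th roots of unity, so \(\kappa_m=0\).
\item Suppose \(m=(p+1)k\gamma\). Each eigenvalue of \(F\) is inverse to exactly one eigenvalue of \(x_4^{k\gamma}\), so \(\kappa_m=\ell\). By \eqref{eq:half} we get \(\ell\) copies of \(p(k+1)+k\).
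\end{itemize}
This is the required list.

\subsection{Laufer's family}

In Case 4, put \(L=2k+1\). The weights are \(\big(\frac13,\frac{2}{3L},\frac12-\frac{1}{3L},\frac12\big)\), with sum \(1+\frac{L+1}{3L}\), and \eqref{eq:mu} gives \(\mu=3L+2=6k+5\). The four variables are fixed by \(g^m\) exactly when \(m\) is divisible by \(3\), \(3L\), \(6L\) and \(2\) respectively.

If \(3L\nmid m\) then \(f_m\) is \(0\), \(x_1^3\), \(x_4^2\) or \(x_1^3+x_4^2\). Only the first contributes, and it occurs when \(m\) is coprime to \(6\). In that case, with \(\sigma=m/(3L)\), we have \(\fl{mq_4}=\frac{m-1}{2}\) and \(\fl{mq_3}=\frac{m-1}{2}-\fl{\sigma+\frac12}\). Hence
\[-\delta_m/2=\fl{m/3}+\fl{2\sigma}-\fl{\sigma+\tfrac12}=\fl{m/3}+\fl{\sigma}.\]
There is exactly one such \(m\) between consecutive multiples of \(3\). So the range \(3Lp<m<3L(p+1)\) supplies one copy of \(p(L+1)+j\) for each \(0\leq j<L\).

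For \(m=3L(p+1)\), \eqref{eq:half} gives \(-\delta_m/2=p(L+1)+L\), and it remains to see that \(\kappa_m=1\). If \(m\) is odd then \(f_m=x_1(x_1^2+x_2^L)\), which has two branches. If \(m\) is even then \(f_m=f\), and we average the Lefschetz formula over the powers of \(g\):
\[1-\kappa_m=\frac{1}{6L}\sum_{j=1}^{6L}\chi\big(f_j^{-1}(1)\big).\]
By \eqref{eq:mu}, the terms are as follows.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
\(f_j\) & \(f\) & \(x_1^3+x_1x_2^L\) & \(x_1^3+x_4^2\) & \(x_1^3\) & \(x_4^2\) & \(0\)\\
\midrule
Number of \(j\) & \(1\) & \(1\) & \(L-1\) & \(L-1\) & \(2L\) & \(2L\)\\
\(\chi\) & \(-1-3L\) & \(3-3L\) & \(-1\) & \(3\) & \(2\) & \(0\)\\
\bottomrule
\end{tabular}
\end{center}
Their sum is zero, so \(\kappa_m=1\).

\subsection{The second \(cA_\ell\) family}

In Case 2, put \(L=k\ell+1\). The weights are \(\big(\frac12,\frac12,\frac kL,\frac1L\big)\), with sum \(1+\frac{k+1}{L}\), and \eqref{eq:mu} gives \(\mu=\ell(k(\ell-1)+1)\).

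If \(L\nmid m\) then neither \(x_3\) nor \(x_4\) is fixed, so \(\kappa_m=1\). Write \(m=pL+j\ell+\nu\) with \(0\leq j<k\) and \(1\leq\nu\leq\ell\). Since \(jL<k(j\ell+\nu)<(j+1)L\),
\[-\delta_m/2=\fl{mk/L}+\fl{m/L}=p(k+1)+j.\]
This value occurs \(\ell\) times as \(\nu\) varies.

If \(m=(p+1)L\) then \(\kappa_m=\ell\), because the curve \(x_3x_4(x_3^{\ell-1}+x_4^{k(\ell-1)})=0\) has \(\ell+1\) branches. By \eqref{eq:half} we get \(\ell\) copies of \(p(k+1)+k\). This is again the required list, and the proof of Theorem \ref{thm:table} is complete.

\begin{thebibliography}{99}

\bibitem{APZ}
N.~Adaloglou, F.~Pasquotto, and A.~Zanardini.
\newblock Symplectic cohomology of quasihomogeneous \(cA_n\) singularities.
\newblock {\em arXiv:2404.17301}, 2024.

\bibitem{BCCJ}
H.~Bae, C.-H. Cho, D.~Choa, and W.~Jeong.
\newblock Floer theory for the variation operator of an isolated singularity.
\newblock {\em arXiv:2310.17453}, 2023.

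\bibitem{BFK}
M.~Ballard, D.~Favero, and L.~Katzarkov.
\newblock A category of kernels for equivariant factorizations and its implications for Hodge theory.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 120:1--111, 2014.

\bibitem{EL}
J.~D. Evans and Y.~Lekili.
\newblock Symplectic cohomology of compound Du Val singularities.
\newblock {\em arXiv:2104.11713}, 2021.

\bibitem{FloerSpheres}
A.~Floer.
\newblock Symplectic fixed points and holomorphic spheres.
\newblock {\em Comm. Math. Phys.}, 120:575--611, 1989.

\bibitem{FloerWitten}
A.~Floer.
\newblock Witten's complex and infinite-dimensional Morse theory.
\newblock {\em J. Differential Geom.}, 30:207--221, 1989.

\bibitem{FU}
M.~Futaki and K.~Ueda.
\newblock Homological mirror symmetry for Brieskorn--Pham singularities.
\newblock {\em Selecta Math. (N.S.)}, 17:435--452, 2011.

\bibitem{Ganatra}
S.~Ganatra.
\newblock Symplectic cohomology and duality for the wrapped Fukaya category.
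\newblock {\em arXiv:1304.7312}, 2013.

\bibitem{GS}
E.~Gathercole and B.~Simeonov.
\newblock On the symplectic cohomology of orbifold divisor complements.
\newblock {\em arXiv:2611.14449}, 2026.

\bibitem{HS}
M.~Habermann and J.~Smith.
\newblock Homological Berglund--H\"ubsch mirror symmetry for curve singularities.
\newblock {\em J. Symplectic Geom.}, 18:1515--1574, 2020.

\bibitem{HoferSalamon}
H.~Hofer and D.~Salamon.
\newblock Floer homology and Novikov rings.
\newblock In {\em The Floer memorial volume}, pages 483--524. Birkh\"auser, Basel, 1995.

\bibitem{KvK}
M.~Kwon and O.~van Koert.
\newblock Brieskorn manifolds in contact topology.
\newblock {\em Bull. Lond. Math. Soc.}, 48:173--241, 2016.

\bibitem{LU1}
Y.~Lekili and K.~Ueda.
\newblock Homological mirror symmetry for Milnor fibers via moduli of \(A_\infty\)-structures.
\newblock {\em arXiv:1806.04345}, 2018.

\bibitem{LU2}
Y.~Lekili and K.~Ueda.
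\newblock Homological mirror symmetry for Milnor fibers of simple singularities.
\newblock {\em Algebr. Geom.}, 8:562--586, 2021.

\bibitem{LU3}
Y.~Lekili and K.~Ueda.
\newblock Rabinowitz Fukaya categories as cluster categories.
\newblock {\em arXiv:2406.15915}, 2024.

\bibitem{McLean}
M.~McLean.
\newblock A spectral sequence for symplectic homology.
\newblock {\em arXiv:1011.2478}, 2010.

\bibitem{Milnor}
J.~Milnor.
\newblock {\em Singular points of complex hypersurfaces}.
\newblock Princeton University Press, 1968.

\bibitem{MO}
J.~Milnor and P.~Orlik.
\newblock Isolated singularities defined by weighted homogeneous polynomials.
\newblock {\em Topology}, 9:385--393, 1970.

\bibitem{SZ}
D.~Salamon and E.~Zehnder.
\newblock Morse theory for periodic solutions of Hamiltonian systems and the Maslov index.
\newblock {\em Comm. Pure Appl. Math.}, 45:1303--1360, 1992.

\bibitem{ST}
M.~Sebastiani and R.~Thom.
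\newblock Un r\'esultat sur la monodromie.
\newblock {\em Invent. Math.}, 13:90--96, 1971.

\bibitem{SeidelGraded}
P.~Seidel.
\newblock Graded Lagrangian submanifolds.
\newblock {\em Bull. Soc. Math. France}, 128:103--149, 2000.

\bibitem{SeidelBiased}
P.~Seidel.
\newblock A biased view of symplectic cohomology.
\newblock In {\em Current developments in mathematics, 2006}, pages 211--253. Int. Press, 2008.

\bibitem{SeidelII}
P.~Seidel.
\newblock Fukaya \(A_\infty\)-structures associated to Lefschetz fibrations. II.
\newblock {\em arXiv:1404.1352}, 2014.

\bibitem{Uebele}
P.~Uebele.
\newblock Symplectic homology of some Brieskorn manifolds.
\newblock {\em Math. Z.}, 283:243--274, 2016.

\end{thebibliography}

\end{document}
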